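\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ima}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}
\def\lp{\langle\!\langle}
\def\rp{\rangle\!\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Kaehler submanifolds of complex space forms\\ in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an isometric immersion of a Kaehler manifold of complex
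dimension $n$ is holomorphic or antiholomorphic if it has real
codimension $p\leq n-2$ in complex projective space, or $p\leq n-3$ in
complex hyperbolic space. The result is local, and nothing is assumed
about the curvature of the manifold or the second fundamental form.
We also show that complex submanifolds of low codimension in these spaces
are rigid among all isometric immersions, holomorphic or not.
\end{abstract}

In this paper $(M^{2n},J)$ is a connected Kaehler manifold of complex
dimension $n\geq 2$, and $(\Q^N_c,\tilde J)$ is the complex space form of
complex dimension $N$ and holomorphic sectional curvature $4c\neq 0$. Thus
$\Q^N_c$ is the projective space $\CP^N$ if $c>0$ and the hyperbolic space
$\CH^N$ if $c<0$. We consider smooth immersions
$f\colon M^{2n}\to\Q^N_c$ that are isometric in the Riemannian sense, and
write $p=2N-2n$ for the real codimension. We call $f$
\emph{$\pm$holomorphic} if either $f_*J=\tilde Jf_*$ or
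$f_*J=-\tilde Jf_*$.

The problem we address is whether low codimension, by itself, forces $f$
to be $\pm$holomorphic. In Euclidean space it does not, since there are
many other Kaehler submanifolds already in codimensions one and two; see
\cite{DG} and \cite{CCD}. For $c\neq 0$ the known positive answers require
a further hypothesis. Dajczer and Thorbergsson \cite{DT} and Udagawa
\cite{Ud} treated minimal immersions into $\CH^N$. Dajczer and Rodr\'iguez
\cite{DR} treated immersions with positive index of relative nullity.
Together with an estimate of Florit \cite{Fl}, their theorem covers $p<n$
provided that the extrinsic curvature is nonpositive. Rivertz \cite{Ri}
proved that an open subset of $\CP^n$ isometrically immersed in $\CP^N$ is
totally geodesic if $N<\frac43n-\frac23$. For an arbitrary Kaehler
manifold the problem was open, as far as we know, even for $p=2$.

\begin{theorem}\label{main1}
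Any isometric immersion $f\colon M^{2n}\to\CP^N$ of a Kaehler manifold
with real codimension $p\leq n-2$ is $\pm$holomorphic.
\end{theorem}

The proof of this result only involves the Gauss equation at a point. In
the hyperbolic case an umbilical normal direction may appear, and we need a
differential argument to exclude it.

\begin{theorem}\label{main2}
Any isometric immersion $f\colon M^{2n}\to\CH^N$ of a Kaehler manifold
with real codimension $p\leq n-3$ is $\pm$holomorphic.
\end{theorem}

The order of these bounds is the right one. The Segre embedding of
$\CP^{n-1}\times\CP^1$ into $\CP^{2n-1}$ has $p=2n-2$, and it ceases to be
$\pm$holomorphic when the complex structure of the second factor is
reversed. A principal orbit of the diagonal torus in $\CH^{2n}$ is flat
and Lagrangian, and has $p=2n$. We do not determine the optimal bounds in
general, and the conditional result of \cite{DR} and \cite{Fl} reaches
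$p=n-1$, which ours do not. The two examples do give the exact thresholds
in the following class, to which both belong.

\begin{theorem}\label{main3}
Let $f\colon M^{2n}\to\Q^N_c$ be an isometric immersion of a Kaehler
manifold such that the pullback of the Kaehler form of $\Q^N_c$ is
$J$-invariant. If $c>0$ and $p<2n-2$, or if $c<0$ and $p<2n$, then $f$ is
$\pm$holomorphic.
\end{theorem}

By the rigidity theorem of Calabi \cite{Ca}, two holomorphic isometric
immersions of a connected Kaehler manifold into $\Q^N_c$ differ by an
isometry of $\Q^N_c$. In the range of Theorems \ref{main1} and
\ref{main2}, this now holds for all isometric immersions. If one of the two
is known to be holomorphic, the range can be enlarged.

\begin{theorem}\label{main4}
Let $f_0\colon M^{2n}\to\Q^N_c$ be a holomorphic isometric immersion.
Assume one of the following:
\begin{itemize}
\item[(i)] $c<0$ and $N<2n$.
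\item[(ii)] $c>0$ and $N\leq\frac53n-1$.
\item[(iii)] $c>0$, $N<2n$ and $f_0$ is totally geodesic.
\end{itemize}
Then every isometric immersion $f\colon M^{2n}\to\Q^N_c$ is of the form
$f=\tau\circ f_0$ for an isometry $\tau$ of $\Q^N_c$.
\end{theorem}

Part $(iii)$ raises the bound in the theorem of Rivertz from
$\frac43n-\frac23$ to $2n$.

Our method comes from the work of de Carvalho, Chion and Dajczer
\cite{CCD} on conformal Kaehler submanifolds of Euclidean space. There the
normal space is enlarged by two light-like directions, the Kaehler identity
gives a flat bilinear form, and flatness produces a light-like vector with
vanishing shape operator. Here the two light-like directions record the
parts of types $(1,0)$ and $(0,1)$ of $f_*$. They absorb the ambient
curvature except for one term, and our main task is to control that term.
Related arguments for Kaehler submanifolds of spheres and of real
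hyperbolic space are in \cite{FHZ} and \cite{CD}. We also borrow the regular
elements of Moore \cite{Mo}, a minimization in the manner of Otsuki
\cite{Ot}, and the Koszul flattenings of Landsberg and Ottaviani \cite{LO}.

\section{Preliminaries}

\subsection{The Lorentzian normal space}

At $x\in M^{2n}$ we identify $T_xM$ with its image under $f_*$. All
tensors are extended complex multilinearly, and $|U|^2=\<U,\bar U\>$. We
write
$$
T=T_xM\otimes\C=V\oplus\bar V,
$$
where $V$ is the $i$-eigenspace of $J$. The letters $X,Y,Z$ denote vectors
of $V$. Since $M^{2n}$ is Kaehler, the spaces $V$ form a parallel
subbundle, $\<X,Y\>=0$, and the curvature tensor satisfies $R(X,Y)=0$.

A complex vector $U$ tangent to $\Q^N_c$ splits as $U=U'+U''$, where
$\tilde JU'=iU'$ and $\tilde JU''=-iU''$. Two vectors of the same type have
zero inner product, and $\overline{U'}=(\bar U)''$. For $U,W\in T$ set
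$$
P(U,W)=\<U',W''\>,\quad Q(U,W)=\<U'',W'\>,\quad
\phi(U,W)=\<\tilde JU,W\>.
$$
Then $\phi$ is the pullback of the ambient Kaehler form, and
\be\label{PQ}
\<\,,\,\>=P+Q,\qquad\phi=i(P-Q).
\ee
Since $\tilde J$ maps $\ker\phi$ injectively into the complexified normal
space, we have
\be\label{rankphi}
\rank\phi\geq 2n-p.
\ee
Let $\sigma$ be the restriction of $\phi$ to $V\times V$, and let
$V_0=\ker\sigma\subset V$. Thus $\phi$ is $J$-invariant if and only if
$\sigma=0$. Set also
$$
D=\{Z\in V:Z''=0\},\qquad D^-=\{Z\in V:Z'=0\}.
$$
Replacing $J$ by $-J$ turns $D$ into the conjugate of $D^-$. The
conditions $D=V$ and $D^-=V$ say that $f$ is holomorphic, respectively
antiholomorphic, at $x$. They define disjoint closed subsets of $M^{2n}$.
Hence $f$ is $\pm$holomorphic as soon as one of them holds at each point
of a dense subset.

We endow $\Le=N_fM(x)\oplus\R^2$ with the inner product
$$
\lp(\xi,a,b),(\xi_1,a_1,b_1)\rp=\<\xi,\xi_1\>+2c(ab_1+ba_1).
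$$
This is a Lorentzian space of dimension $p+2$ for either sign of $c$. The
second fundamental form $\a$ of $f$ gives the bilinear form
$\beta\colon V\times T\to\Le\otimes\C$ defined by
$$
\beta(X,U)=(\a(X,U),P(X,U),Q(X,U)).
$$
We have $\overline{\beta(X,\bar Y)}=\beta(Y,\bar X)$. In particular, the
vector
$$
\xi_X=\beta(X,\bar X)=(\a(X,\bar X),|X'|^2,|X''|^2)
$$
is real.

\begin{proposition}\label{gauss}
For all $X,Y\in V$ and $U,W\in T$ we have
\be\label{G}
\lp\beta(X,W),\beta(Y,U)\rp-\lp\beta(X,U),\beta(Y,W)\rp
=2c\,\sigma(X,Y)\phi(U,W).
\ee
In particular,
\be\label{H}
\lp\xi_X,\xi_Y\rp=\lp\beta(X,\bar Y),\beta(Y,\bar X)\rp
-2c|\sigma(X,Y)|^2,
\ee
or equivalently,
\be\label{H2}
|\a(X,\bar Y)|^2-\<\a(X,\bar X),\a(Y,\bar Y)\>
=2c\big(|X'\otimes Y''-Y'\otimes X''|^2+|\sigma(X,Y)|^2\big).
\ee
\end{proposition}

\proof For $U_1,\dots,U_4\in T$ abbreviate $g_{ij}=\<U_i,U_j\>$,
$\phi_{ij}=\phi(U_i,U_j)$ and $\a_{ij}=\a(U_i,U_j)$. The Gauss equation is
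\begin{align}\label{fullgauss}
\<R(U_1,U_2)U_3,U_4\>={}&\<\a_{14},\a_{23}\>-\<\a_{13},\a_{24}\>\\
&+c\big(g_{14}g_{23}-g_{13}g_{24}+\phi_{14}\phi_{23}
-\phi_{13}\phi_{24}-2\phi_{12}\phi_{34}\big).\nonumber
\end{align}
The left-hand side vanishes on $(X,Y,U,W)$, and \eqref{PQ} gives
$$
\<\,,\,\>\otimes\<\,,\,\>+\phi\otimes\phi=2(P\otimes Q+Q\otimes P).
$$
This proves \eqref{G}. Taking $U=\bar Y$ and $W=\bar X$ gives \eqref{H},
and writing out the components gives \eqref{H2}.\qed

The next two lemmas contain the only derivatives that we take.

\begin{lemma}\label{diff}
If $\sigma$ has constant rank near $x$, then
$$
\<\a(U,Y),\tilde JZ\>=\<\a(U,Z),\tilde JY\>
$$
for all $Y,Z\in V_0$ and $U\in T$.
\end{lemma}

\proof Extend $Y$ and $Z$ to local sections of $V_0$. Differentiating
$\<\tilde JY,Z\>=0$ gives
$$
\phi(\nabla_UY,Z)+\phi(Y,\nabla_UZ)+\<\tilde J\a(U,Y),Z\>
+\<\tilde JY,\a(U,Z)\>=0.
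$$
The first two terms vanish because $\nabla_UY,\nabla_UZ\in V$.\qed

\begin{lemma}\label{leaves}
If $D$ has constant dimension near $x$, then
\be\label{DD}
|\a(Z,\bar Y)|^2=2c|Z|^2|Y''|^2
\ee
for all $Z\in D$ and $Y\in V$. Thus if $c<0$, either $D=0$ or $D=V$.
\end{lemma}

\proof A real vector $U$ is in the kernel of the closed two-form
$\<J\,\cdot,\cdot\>-\phi$ when $JU$ is the tangent component of
$\tilde JU$. As both vectors have the same length, this means that
$JU=\tilde JU$. The complexified kernel is therefore $D\oplus\bar D$, and
so this distribution is involutive.

Let $Z$ be a local section of $D$. The component of $[\bar Z,Z]$ in $V$ is
$\nabla_{\bar Z}Z$, which must then lie in $D$. Since the ambient connection
$\tilde\nabla$ preserves types, the real vector
$$
\a(Z,\bar Z)=\tilde\nabla_{\bar Z}Z-\nabla_{\bar Z}Z
$$
is of type $(1,0)$, and hence vanishes. Moreover
$\sigma(Z,Y)=i\<Z,Y\>=0$. Now \eqref{DD} follows from \eqref{H2}.\qed

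\subsection{Almost flat bilinear forms}

Let $E$ be a complex vector space with a nondegenerate symmetric bilinear
form $\lp\,,\,\rp$. Let $\gamma\colon V\times T\to E$ be a bilinear form
that satisfies \eqref{G}, with $\gamma$ in place of $\beta$. For
$\sigma=0$ this is the usual definition of a flat bilinear form. We write
$\gamma_X=\gamma(X,\cdot)$. It follows from \eqref{G} that
\be\label{orth}
\gamma(X,U)=0\;\;\text{and}\;\;\sigma(X,Y)=0
\quad\Longrightarrow\quad\gamma(Y,U)\perp\Ima\gamma_X.
\ee

Given a subspace $V_1\subset V$, we say that $X\in V_1$ is \emph{regular
in} $V_1$ if it maximizes $\dim\gamma(X,\bar V_1)$. Such vectors form an
open dense subset of $V_1$. The first assertion below is due to Moore
\cite{Mo}.

\begin{lemma}\label{moore}
Let $X$ be regular in $V_1$ and let $Z\in V_1$ satisfy
$\gamma(X,\bar Z)=0$. Then
$\gamma(Y,\bar Z)\in\gamma(X,\bar V_1)$ for all $Y\in V_1$. If also
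$\sigma(X,Z)=0$, then $\gamma(Z,\bar Z)$ is orthogonal to $\Ima\gamma_X$
and to itself.
\end{lemma}

\proof Choose $Z_j\in V_1$ such that the vectors $\gamma(X,\bar Z_j)$ form
a basis of $\gamma(X,\bar V_1)$. For $t\neq 0$, the vectors
$\gamma(X+tY,\bar Z_j)$ together with
$\gamma(Y,\bar Z)=t^{-1}\gamma(X+tY,\bar Z)$ are linearly dependent by
regularity. Letting $t\to 0$ gives the first assertion. The second follows
from the first and \eqref{orth}.\qed

\begin{proposition}\label{koszul}
If $\sigma$ has rank $2k>0$, then every $X\in V$ satisfies
$$
\dim E-\rank\gamma_X\geq(k-1)(\rank\phi-\dim E).
$$
\end{proposition}

\proof Set $l=k-1$, which we may assume to be positive. Let
$K=\ker\gamma_X$ and $F=(\Ima\gamma_X)^\perp$, so that $r=\dim F$ is the
left-hand side. The map $U\in K\mapsto\phi(U,\cdot)\in T^*$ has rank
\be\label{s}
s\geq\rank\phi-\rank\gamma_X=\rank\phi-\dim E+r.
\ee

Choose a subspace $S\subset\ker\sigma(X,\cdot)$ of dimension $2l$ on which
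$\sigma$ is nondegenerate, with a basis $Y_j$ and dual basis $y^j$. By
\eqref{orth} we have $\gamma(S,K)\subset F$. We can thus define
$$
\Lambda^{l-1}S^*\otimes K\xrightarrow{\;d_1\;}\Lambda^lS^*\otimes F
\xrightarrow{\;d_2\;}\Lambda^{l+1}S^*\otimes T^*
$$
by
\begin{align*}
d_1(\theta\otimes U)&=\sum_j(y^j\wedge\theta)\otimes\gamma(Y_j,U),\\
d_2(\theta\otimes v)&=\sum_j(y^j\wedge\theta)\otimes
\lp\gamma(Y_j,\cdot),v\rp.
\end{align*}
Equation \eqref{G} gives
$$
d_2d_1(\theta\otimes U)=2c\,(\sigma\wedge\theta)\otimes\phi(U,\cdot).
$$
The wedge product with a symplectic form is an isomorphism from
$\Lambda^{l-1}S^*$ onto $\Lambda^{l+1}S^*$. Hence
$$
\binom{2l}{l-1}s=\rank(d_2d_1)\leq\binom{2l}{l}r,
$$
that is, $ls\leq(l+1)r$. Together with \eqref{s}, this is the desired
inequality.\qed

\section{The proofs}

We begin with the algebraic result on which Theorem \ref{main2} rests.

\begin{proposition}\label{main}
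Assume that $c<0$ and $p\leq n-3$, and that $\sigma$ has rank $2k>0$ at
$x$. Then there are a vector $\eta\in N_fM(x)$ and a subspace
$\Delta\subset V\cap\ker\phi$ of complex dimension $t$ such that:
\begin{itemize}
\item[(i)] $\a(Y,\bar Z)=\<Y,\bar Z\>\eta$ for all $Y\in V$ and
$Z\in\Delta$.
\item[(ii)] $t\geq 6k-4$.
\item[(iii)] Any real subspace $\Gamma\subset N_fM(x)$ orthogonal to $\eta$
and to $\a(V_0,\bar V_0)$ satisfies $\dim\Gamma\leq t+2k-3$.
\end{itemize}
\end{proposition}

\proof Call $X$ \emph{admissible} if it is regular in $V$ for $\beta$ and
$X\notin V_0$. The admissible vectors are dense in $V$.
\vspace{1ex}

\noindent\emph{Step 1: For each admissible $X$ there is $Z\neq 0$ with
$\beta(X,\bar Z)=0$ and $\sigma(X,Z)=0$.}
Otherwise, the kernel of $\beta_X$ on $\bar V$ has dimension at most one.
Since $p+2\leq n-1$, it follows that $p+2=n-1$ and that $\beta_X$ is onto.
Hence $K=\ker\beta_X\subset T$ has dimension $n+1$.

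Let $V_X\subset V$ be the hyperplane $\ker\sigma(X,\cdot)$. By
\eqref{orth} we have $\beta(V_X,K)=0$, and so $\<V_X,K\>=0$ by \eqref{PQ}.
The orthogonal complement of $V_X$ in $T$ has dimension $n+1$ and contains
$V$. It must equal $K$, and thus $\beta(X,V)=0$. Now \eqref{PQ} gives
$X\in V_0$, a contradiction.
\vspace{1ex}

\noindent\emph{Step 2: There is a light-like vector orthogonal to the whole
image of $\beta$.}
Take $X$ and $Z$ as in Step 1, with $|Z|=1$, and set
$$
\delta=\xi_Z=(\eta,a,b),\qquad a+b=1.
$$
By Lemma \ref{moore}, the real vector $\delta$ is light-like and orthogonal
to $\Ima\beta_X$, and $\beta(Y,\bar Z)$ is orthogonal to $\delta$ for every
$Y\in V$. The inner product is positive semidefinite on
$\delta^\perp\subset\Le$, with kernel $\R\delta$. As $c<0$, equation
\eqref{H} gives
$$
\lp\xi_Y,\delta\rp\geq 0\quad\text{for all }Y\in V.
$$
If $\delta_1=\xi_{Z_1}=(\eta_1,a_1,b_1)$ arises from another choice of $X$
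and $Z$, then $\lp\delta_1,\delta\rp\geq 0$. Since $b-b_1=a_1-a$, we obtain
$$
|\eta-\eta_1|^2-4c(a-a_1)^2=\lp\delta-\delta_1,\delta-\delta_1\rp
=-2\lp\delta,\delta_1\rp\leq 0.
$$
Thus $\delta_1=\delta$. Consequently $\delta$ is orthogonal to
$\Ima\beta_X$ for all admissible $X$, and by density for all $X\in V$.
\vspace{1ex}

\noindent\emph{Step 3: The subspace $\Delta$.}
The quotient $\E=\delta^\perp/\R\delta$ is a Euclidean space of dimension
$p$. By Step 2, $\beta$ induces a bilinear form
$\gamma\colon V\times T\to\E\otimes\C$, and this form satisfies \eqref{G}
and \eqref{H}. Define
$$
\Delta=\{Z\in V:\gamma(V,\bar Z)=0\}.
$$
If $Z\in\Delta$ then $\beta(Y,\bar Z)$ is a multiple of $\delta$. Adding
the last two components shows that
$\beta(Y,\bar Z)=\<Y,\bar Z\>\delta$, which proves $(i)$. Taking $U=\bar Z$
in \eqref{G} and using that $\sigma\neq 0$, we get $\phi(\bar Z,\cdot)=0$.
Since $\phi$ is real, $\Delta\subset\ker\phi$, and in particular
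$\Delta\subset V_0$.

If $\gamma(Z,\bar Z)=0$, then \eqref{H} gives
$$
|\gamma(Y,\bar Z)|^2-2c|\sigma(Y,Z)|^2=0
$$
for all $Y\in V$, and so $Z\in\Delta$. Now $\gamma(Z,\bar Z)$ is a real
vector of a Euclidean space, so it vanishes if it is orthogonal to itself.
Lemma \ref{moore} therefore shows that, for $X$ regular in $V_1$ with
respect to $\gamma$,
\be\label{kernel}
Z\in V_1,\quad\gamma(X,\bar Z)=0,\quad\sigma(X,Z)=0
\quad\Longrightarrow\quad Z\in\Delta.
\ee

\noindent\emph{Step 4: The estimates.}
Taking $V_1=V$ in \eqref{kernel}, we find $X$ with
$\rank\gamma_X\geq n-t-1$. By Proposition \ref{koszul} and
\eqref{rankphi},
$$
p-(n-t-1)\geq(k-1)(2n-2p).
$$
As $n-p\geq 3$, it follows that $t\geq 6(k-1)+2$, which is $(ii)$.

Taking $V_1=V_0$ in \eqref{kernel}, we find $X\in V_0$ with
$$
\dim\gamma(X,\bar V_0)\geq n-2k-t.
$$
Let $\Gamma$ be as in $(iii)$. The map $\xi\mapsto(\xi,0,0)$ sends
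$\Gamma$ into $\delta^\perp$, and hence isometrically into $\E$. Its image
is orthogonal to $\gamma(X,\bar V_0)$. Therefore
$$
\dim\Gamma\leq p-(n-2k-t)\leq t+2k-3,
$$
which is $(iii)$.\qed

\noindent\emph{Proof of Theorem \ref{main1}:} Suppose that $D\neq V$ and
$D^-\neq V$ at some point. We show that $p\geq n-1$.

On the vectors $v=(\xi,a,b)\in\Le$ with $a,b>0$, consider the function
$$
\psi(v)=\frac{\lp v,v\rp(a+b)^2}{(ab)^2}
\geq\frac{4c(a+b)^2}{ab}>0,
$$
which is homogeneous of degree zero. Then $X\mapsto\psi(\xi_X)$ is defined
on the nonempty open set $V\setminus(D\cup D^-)$. On the unit sphere of $V$
it tends to infinity as $X$ approaches $D\cup D^-$. Hence it attains its
minimum at some $X$. The differential of $\frac12\log\psi$ at $\xi_X$ is
$$
\ell(v)=\frac{\lp\xi_X,v\rp}{\lp\xi_X,\xi_X\rp}
+\frac{a+b}{|X'|^2+|X''|^2}-\frac{a}{|X'|^2}-\frac{b}{|X''|^2}.
$$
For $Z\in V$ and $z\in\C$ we have
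$$
\xi_{X+zZ}=\xi_X+\bar z\beta(X,\bar Z)+z\beta(Z,\bar X)+|z|^2\xi_Z.
$$
By minimality, the complex linear extension of $\ell$ vanishes on
$\beta(X,\bar V)$. Moreover, $\ell(\xi_Z)\geq 0$ whenever
$\beta(X,\bar Z)=0$.

Suppose that $\beta(X,\bar Z)=0$ with $Z\neq 0$. Since $c>0$, equation
\eqref{H} gives $\lp\xi_X,\xi_Z\rp\leq 0$. The remaining terms of
$\ell(\xi_Z)$ have a negative sum, because $a=|Z'|^2$ and $b=|Z''|^2$ are
nonnegative and not both zero. This is a contradiction. Thus
$\beta(X,\bar V)$ is an $n$-dimensional subspace of $\ker\ell$.

If $\a(X,\bar X)\neq 0$ then $\ell\neq 0$, and so $n\leq p+1$. If
$\a(X,\bar X)=0$, then \eqref{H2} shows that $\a(X,\bar Z)=0$ implies
$$
X'\otimes Z''=Z'\otimes X''.
$$
As $X'$ and $X''$ are nonzero, this forces $Z\in\C X$. Hence
$\a(X,\bar V)$ has dimension $n-1$, and again $p\geq n-1$.\qed

We prove Theorem \ref{main3} next, since it is used for Theorem
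\ref{main2}.
\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{main3}:} We work at a point of the
open dense subset where $D$ and $D^-$ have locally constant dimensions.
Suppose that neither of them equals $V$, and set
$$
V'=\{X':X\in V\},\qquad V''=\{X'':X\in V\}.
$$
Since $\sigma=0$, it follows from \eqref{PQ} that $P$ and $Q$ vanish on
$V\times V$. Thus the inner product vanishes identically on
$V'\oplus V''$.

If $D=D^-=0$, this subspace has dimension $2n$ in an ambient space of
dimension $2N$. Then $2n\leq N$, that is, $p\geq 2n$, contrary to our
assumption. After replacing $J$ by $-J$ if necessary, we may thus assume
that $d=\dim D$ satisfies $1\leq d\leq n-1$. For $c<0$ this contradicts
Lemma \ref{leaves}.

Let $c>0$. Polarizing \eqref{DD} in $Z$ and in $Y$ shows that $\a$ induces
an injective linear map on $D\otimes(\bar V/\bar D)$. Hence the span
$\Sigma$ of $\a(D,\bar V)$ has dimension $d(n-d)$.

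Let $Z$ be a local section of $D$ and let $U\in T$. As $\tilde\nabla_UZ$ is
of type $(1,0)$, we have
$$
\a(U,Z)''=-(\nabla_UZ)''\in V''.
$$
On the other hand $V_0=V$, and Lemma \ref{diff} gives
$$
\<\a(U,Z),\tilde JY\>=i\<\a(U,Y),Z\>=0
$$
for all $Y\in V$. Since also $\<\a(U,Z),Y\>=0$, the vector $\a(U,Z)$ is
orthogonal to $V''$. Therefore any $\zeta_1,\zeta_2\in\Sigma$ satisfy
$$
\<\zeta_1,\zeta_2\>=\<\zeta_1,\zeta_2''\>+\<\zeta_1'',\zeta_2\>=0.
$$
Thus $\Sigma$ is an isotropic subspace of the complexified normal space.
This yields $p\geq 2d(n-d)\geq 2n-2$, a contradiction.\qed

\noindent\emph{Proof of Theorem \ref{main2}:} By Theorem \ref{main3}, it
suffices to show that $\sigma$ vanishes identically. If not, it has
constant rank $2k>0$ near some point $x$. Let $\eta$, $\Delta$ and $t$ be
given by Proposition \ref{main} at $x$. Then $\Delta\subset V_0$ and
$t\geq 6k-4\geq 2$.

Lemma \ref{diff} and part $(i)$ of that proposition give
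\be\label{key}
\<\a(Y,\bar X),\tilde JZ\>=\<Z,\bar X\>\<\eta,\tilde JY\>
\ee
for all $X\in V$, $Y\in V_0$ and $Z\in\Delta$. Given $Y\in V_0$, since
$t\geq 2$ there is $0\neq Z\in\Delta$ with $\<Y,\bar Z\>=0$. For this $Z$
we have $\a(Y,\bar Z)=0$, and \eqref{key} with $X=Z$ gives
$\<\eta,\tilde JY\>=0$. Thus $\eta$ is orthogonal to $\tilde JV_0$, and
\eqref{key} then shows that $\a(V_0,\bar V_0)$ is orthogonal to
$\tilde J\Delta$.

As $\Delta\subset\ker\phi$, the space
$\tilde J\Delta\oplus\tilde J\bar\Delta$ is the complexification of a real
normal subspace $\Gamma$ of dimension $2t$. Both $\eta$ and the span of
$\a(V_0,\bar V_0)$ are invariant under conjugation, so they are orthogonal
to $\Gamma$. Part $(iii)$ of Proposition \ref{main} now gives
$2t\leq t+2k-3$. Hence
$$
6k-4\leq t\leq 2k-3,
$$
which is impossible for $k\geq 1$.\qed

In the last proof we use a classical fact: if a complex bilinear map
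$\C^r\times\C^s\to\C^q$ is nonzero on all pairs of nonzero vectors, then
\be\label{hopf}
q\geq r+s-1.
\ee
Indeed, the projectivized kernel of the induced map on $\C^r\otimes\C^s$
misses the Segre variety, which has dimension $r+s-2$.
\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{main4}:} It suffices to prove that $f$
is $\pm$holomorphic. For then, after composing $f$ with an antiholomorphic
isometry if necessary, Calabi's theorem applies.

The second fundamental form $\a_0$ of $f_0$ vanishes on $V\times\bar V$.
On $V\times V$ it takes values in the space of normal vectors of type
$(1,0)$, which has dimension $p/2$. Evaluating \eqref{fullgauss} for $f_0$
on $(X,\bar X,Y,\bar Y)$ gives
$$
2c\big(|X|^2|Y|^2+|\<X,\bar Y\>|^2\big)-|\a_0(X,Y)|^2.
$$
For $f$, the same curvature equals
\begin{align*}
|\a(X,\bar Y)|^2-|\a(X,Y)|^2
&+c\big(|\<X,\bar Y\>|^2+|\phi(X,\bar Y)|^2-|\sigma(X,Y)|^2\big)\\
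&+2c\big(|X'|^2-|X''|^2\big)\big(|Y'|^2-|Y''|^2\big).
\end{align*}
Comparing the two expressions by means of \eqref{PQ}, we obtain
\be\label{compare}
|\a(X,\bar Y)|^2+|\a_0(X,Y)|^2-|\a(X,Y)|^2=c\,\Theta(X,Y),
\ee
where
$$
\Theta(X,Y)=2|X'\otimes Y''+Y'\otimes X''|^2
+2|X'|^2|Y''|^2+2|X''|^2|Y'|^2+|\sigma(X,Y)|^2.
$$

We work again at a point where the spaces $D$ and $D^-$ of $f$ have locally
constant dimensions, and suppose that neither equals $V$. In all three
cases of the statement we have $p\leq 2n-2$, and in case $(ii)$ we have
$3p\leq 4n-6$.

Suppose first that one of the two spaces is nonzero. After reversing $J$
and conjugating $f_0$ if necessary, we may assume that $D\neq 0$. Then $c>0$
by Lemma \ref{leaves}. For $Z\in D$ we have
$\Theta(Z,Y)=4|Z|^2|Y''|^2$, so \eqref{DD} and \eqref{compare} give
$$
|\a_0(Z,Y)|^2\geq 2c|Z|^2|Y''|^2.
$$
This is impossible in case $(iii)$. In case $(ii)$, applying \eqref{hopf}
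to $\a_0$ on the product of $D$ and a complement of $D$ gives
$p/2\geq n-1$, which contradicts $3p\leq 4n-6$.

Thus $D=D^-=0$, and $\Theta(X,Y)>0$ for all nonzero $X,Y\in V$. By
\eqref{compare}, in case $(i)$ we have $\a(X,Y)\neq 0$, and in case $(iii)$
we have $\a(X,\bar Y)\neq 0$. In both cases \eqref{hopf} gives
$p\geq 2n-1$, a contradiction.

In case $(ii)$, equation \eqref{compare} shows that the pair
$(\a(X,\bar Y),\a_0(X,Y))$ never vanishes. This pair is a section of a
complex vector bundle of rank $m=3p/2$ over
$\mathbb{P}(V)\times\mathbb{P}(V)$. The top Chern class of that bundle must
then be zero, that is,
$$
(u-v)^p(u+v)^{p/2}=0\quad\text{in}\quad\mathbb{Z}[u,v]/(u^n,v^n),
$$
where $u$ and $v$ are the hyperplane classes. If $m\leq n-1$ this is false,
since $u^m$ has coefficient one. Otherwise $n\leq m\leq 2n-3$, and the
coefficients of $u^{n-2}$ and $u^{n-1}$ in the polynomial
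$$
q(u)=(u-1)^p(u+1)^{p/2}
$$
both vanish. Then $0$ is a multiple root of the derivative of $q$ of order
$n-2$. But $q$ has only real roots, so by Rolle's theorem any multiple root
of one of its nonconstant derivatives is a root of $q$. Since
$q(0)\neq 0$, we have reached a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds},
Ann. of Math. 58 (1953), 1--23.

\bibitem{CCD} A. de Carvalho, S. Chion and M. Dajczer, \emph{Conformal
Kaehler Euclidean submanifolds}, arXiv preprint (2019).

\bibitem{CD} S. Chion and M. Dajczer, \emph{Kaehler submanifolds of the
real hyperbolic space}, Proc. Edinb. Math. Soc. 66 (2023).

\bibitem{DG} M. Dajczer and D. Gromoll, \emph{Real Kaehler submanifolds and
uniqueness of the Gauss map}, J. Differential Geom. 22 (1985), 13--28.

\bibitem{DR} M. Dajczer and L. Rodr\'iguez, \emph{On isometric immersions
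into complex space forms}, Math. Ann. 299 (1994), 223--230.

\bibitem{DT} M. Dajczer and G. Thorbergsson, \emph{Holomorphicity of
minimal submanifolds in complex space forms}, Math. Ann. 277 (1987),
353--360.

\bibitem{Fl} L. Florit, \emph{On submanifolds with nonpositive extrinsic
curvature}, Math. Ann. 298 (1994), 187--192.

\bibitem{FHZ} L. Florit, W. Hui and F. Zheng, \emph{On real Kaehler
Euclidean submanifolds with non-negative Ricci curvature}, J. Eur. Math.
Soc. 7 (2005), 1--11.

\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{New lower bounds for
the border rank of matrix multiplication}, Theory Comput. 11 (2015),
285--298.

\bibitem{Mo} J. D. Moore, \emph{Submanifolds of constant positive
curvature I}, Duke Math. J. 44 (1977).

\bibitem{Ot} T. Otsuki, \emph{On the existence of solutions of a system of
quadratic equations and its geometrical application}, Proc. Japan Acad. 29
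(1953), 99--100.

\bibitem{Ri} H. J. Rivertz, \emph{On local isometric immersions into
complex and quaternionic projective spaces}, Arch. Math. (Brno) 47 (2011),
251--256.

\bibitem{Ud} S. Udagawa, \emph{Minimal immersions of Kaehler manifolds into
complex space forms}, Tokyo J. Math. 10 (1987), 227--239.

\end{thebibliography}

\end{document}
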